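\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Wi}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{result*}{Result}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the Wasserstein and total variation bounds\\[2mm]
for marginals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mariucci and Rei\ss\ on the Gaussian
approximation of the small jumps of a L\'evy process in the Wasserstein distance
of order $p\in[1,2]$, with the explicit constant $\sqrt3$. It rests on one exact
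integration by parts formula and uses no quantitative central limit theorem.
The Wasserstein and total variation bounds between marginals follow by coupling.
For $p=1$ we obtain the constant $1$ and not their value $1/2$, which was derived
from a misquoted inequality. The total variation bound is nevertheless recovered
with its original constants.
\end{abstract}

\section{Introduction}

When a L\'evy process is observed at a fixed time, its many small jumps are hard
to tell apart from a Brownian component. Mariucci and Rei\ss\ \cite{MR} quantified
this effect and used it to bound the distance between the marginals of two L\'evy
processes in terms of their characteristics. All the difficulty lies in their
theorem on small jumps \cite[Section 3.1]{MR}, which we prove here in the
following form (Theorem \ref{th:small}).

\begin{result*}
Let $X^S(\varepsilon)$ be the compensated sum of the jumps of size at most
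$\varepsilon$ of a L\'evy process with L\'evy measure $\nu$, and let
$\bar\sigma^2(\varepsilon)=\int_{|x|\le\varepsilon}x^2\nu(dx)>0$.
For all $p\in[1,2]$ and $t\ge0$,
\[
\Wi_p\big(X_t^S(\varepsilon),\No(0,t\bar\sigma^2(\varepsilon))\big)
\le\sqrt3\,\min\bigg(\sqrt t\,\bar\sigma(\varepsilon),
\Big(\frac{\int_{|x|\le\varepsilon}|x|^{p+2}\nu(dx)}
{\bar\sigma^2(\varepsilon)}\Big)^{1/p}\bigg)\le\sqrt3\,\varepsilon .
\]
\end{result*}

The proof in \cite{MR}, like that of Fournier \cite{Fo} for $p=2$, cuts the time
interval into $n$ pieces, applies Rio's central limit theorem in $\Wi_p$
\cite{Rio} and lets $n\to\infty$. The work is thus done by Rio's theorem, to which
several routes are now known. Bobkov \cite{Bob} uses Edgeworth expansions.
Dedecker, Merlev\`ede and Rio \cite{DMR} combine a comparison with an ideal
metric, Lindeberg's method and a Tusn\'ady type estimate for the Poisson law.
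For $p\ge2$, Bonis \cite{Bon} and, most recently, Fang, Su, Wang and Wang
\cite{FSWW} use exchangeable pairs, truncation, a Hermite series and Rosenthal's
inequality.

Our argument works directly with the infinitely divisible law and treats all $p$
at once. Let $X$ be the standardised small jump part, let $Y$ be a correspondingly
rescaled jump drawn with weight $x^2\nu(dx)$, and let $U$ be uniform on $[0,1]$,
all independent. Then $X^*=X+UY$ satisfies
\begin{equation}\label{eq:intro}
\E[Xf(X^*)]=\E\big[\big(1+(1-U)YX\big)f'(X^*)\big].
\end{equation}
This is the Gaussian integration by parts formula, up to explicit errors of the
size of one jump. If we rotate $X^*$ into a Gaussian variable, these errors
are the velocity with which mass is transported, and the theorem follows from the
triangle inequality in $L^p$. No discretisation, truncation or expansion is needed.

The ingredients have the following origins. The variable $X^*$ has the zero bias
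law of Goldstein and Reinert \cite{GR}, whose additive form for infinitely
divisible laws can be found in Arras and Houdr\'e \cite{AH}. The idea that
adding a small independent variable produces an explicit Stein kernel goes back
to Chatterjee \cite{Ch} for the simple random walk and to Bhattacharjee and
Goldstein \cite{BG} for more general walks. Formula \eqref{eq:intro} is an
infinitely divisible counterpart of their identities. The passage from a Stein
kernel to $\Wi_p$ is that of Ledoux, Nourdin and Peccati
\cite[Proposition 3.4]{LNP}, which builds on Otto and Villani \cite{OV}.
Our contribution is \eqref{eq:intro} and the observation that it suffices for the
whole theorem. Everything is proved below, apart from textbook facts recalled in
Section \ref{sec:prel}.

We fall short of the statement in \cite{MR} in one numerical constant.
For $p=1$ that paper adds the explicit bound $\varepsilon/2$, whereas we prove
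$\varepsilon$. As Remark \ref{rem:half} explains, the argument in \cite{MR} does
not establish the factor $1/2$ either. The factor is not needed for the two main
results on marginals, which are Theorems \ref{th:W} and \ref{th:TV} below.
The first of them requires a correction to the printed formula, see
Remark \ref{rem:typo}.

Section \ref{sec:prel} fixes the notation and contains a transport lemma.
Section \ref{sec:W} proves the theorem on small jumps and deduces the Wasserstein
bound between marginals. Section \ref{sec:TV} deals with total variation.

\section{Preliminaries}\label{sec:prel}

\subsection{The Wasserstein distances}

For real random variables $A,B$ and $p\ge1$, let $\Wi_p(A,B)\in[0,\infty]$ be the
minimum of $\|A'-B'\|_p$ over all couplings $(A',B')$ of their laws. We use the
same symbol for laws. The distance $\Wi_p$ satisfies the triangle inequality, is
homogeneous, increases with $p$, and does not increase when both laws are
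convolved with a third one. For integrable variables, $\Wi_1(A,B)$ is the supremum
of $\E h(A)-\E h(B)$ over $1$-Lipschitz functions $h$. See \cite{Vi}.

Throughout, $Z$ is a standard normal variable independent of everything else,
with density $\phi$ and distribution function $\Phi$. The next lemma is the
one-dimensional case of a known estimate \cite{OV,LNP}: the distance is at most
the integral of the speed.

\begin{lemma}\label{lem:speed}
Let $p\ge1$ and $A\in L^p$. Put $A_\theta=A\cos\theta+Z\sin\theta$ and
$\dot A_\theta=-A\sin\theta+Z\cos\theta$. Then
\[
\Wi_p(A,Z)\le\int_0^{\pi/2}\big\|\E[\dot A_\theta\mid A_\theta]\big\|_p\,d\theta .
\]
\end{lemma}

\begin{proof}
For $\theta\in(0,\pi/2]$ put $\zeta=(x-A\cos\theta)/\sin\theta$. The distribution
function $F_\theta(x)=\E\Phi(\zeta)$ of $A_\theta$ is $C^1$ in $(\theta,x)$ by
dominated convergence, with
\[
\partial_xF_\theta(x)=\frac{\E\phi(\zeta)}{\sin\theta}>0,\qquad
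\partial_\theta F_\theta(x)
=-\frac{\E[(-A\sin\theta+\zeta\cos\theta)\phi(\zeta)]}{\sin\theta}.
\]
By Bayes' formula, $v_\theta(x):=-\partial_\theta F_\theta(x)/\partial_xF_\theta(x)$
equals $\E[\dot A_\theta\mid A_\theta=x]$. By the implicit function theorem, the
quantiles $q_\theta=F_\theta^{-1}$ satisfy
$\partial_\theta q_\theta(u)=v_\theta(q_\theta(u))$.
Under Lebesgue measure on $(0,1)$ the function $q_\theta$ has the law of
$A_\theta$, so Minkowski's inequality gives, for $\delta>0$,
\[
\Wi_p(A_\delta,Z)\le\|q_{\pi/2}-q_\delta\|_{L^p(0,1)}
\le\int_\delta^{\pi/2}\|v_\theta(A_\theta)\|_p\,d\theta .
\]
Finally, $\|A_\delta-A\|_p\to0$ as $\delta\to0$.
\end{proof}

To improve the constant for $p=1$, and only for that purpose, we use Stein's
classical bound \cite[Lemma 2.4]{CGS}: for every $1$-Lipschitz $h$, the equation
\begin{equation}\label{eq:stein}
f'(x)-xf(x)=h(x)-\E h(Z)
\end{equation}
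has a solution $f$ whose derivative is bounded and $2$-Lipschitz.

\subsection{L\'evy processes}

Consider a L\'evy process with characteristics $(b,\sigma^2,\nu)$, relative to the
truncation $\I_{|x|\le1}$. Fix $\varepsilon\in(0,1]$; if $\nu$ is finite,
$\varepsilon=0$ is allowed as well. Set
\[
b(\varepsilon)=b-\int_{\varepsilon<|x|\le1}x\,\nu(dx),\qquad
\bar\sigma^2(\varepsilon)=\int_{|x|\le\varepsilon}x^2\nu(dx),\qquad
\lambda(\varepsilon)=\nu(\{|x|>\varepsilon\}).
\]
By the L\'evy--It\^o decomposition \cite{Sa}, the marginal at time $t$ is a sum of
three independent terms:
\begin{itemize}
\item a Gaussian variable with law $\No(tb(\varepsilon),t\sigma^2)$;
\item the small jump part $X_t^S(\varepsilon)$, which is centred, has variance
$t\bar\sigma^2(\varepsilon)$ and has characteristic function
$\exp\big(t\int_{|x|\le\varepsilon}(e^{iux}-1-iux)\nu(dx)\big)$;
\item the big jump part $X_t^B(\varepsilon)$, a sum of a Poisson number, with mean
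$t\lambda(\varepsilon)$, of independent copies of a variable $J$ with law
$\I_{|x|>\varepsilon}\,\nu(dx)/\lambda(\varepsilon)$.
\end{itemize}
If $\lambda(\varepsilon)=0$ we take $J=0$. For two processes $X^1,X^2$, all these
objects carry an index $j=1,2$, and we write
\[
\tau_j=\sqrt{\sigma_j^2+\bar\sigma_j^2(\varepsilon)},\qquad
L_t=t|\lambda_1(\varepsilon)-\lambda_2(\varepsilon)|.
\]
The total variation distance $\|\mu-\mu'\|_{TV}=\sup_B|\mu(B)-\mu'(B)|$ is the
minimal probability that two coupled variables with these laws differ. It does not
increase under convolution either.

\section{Wasserstein distances for L\'evy processes}\label{sec:W}

\subsection{Gaussian approximation of the small jumps}

Put
\[
m_p(\varepsilon)=\bigg(\frac{\int_{|x|\le\varepsilon}|x|^{p+2}\nu(dx)}
{\bar\sigma^2(\varepsilon)}\bigg)^{1/p}\le\varepsilon ,
\]
with $m_p(\varepsilon)=0$ if $\bar\sigma(\varepsilon)=0$.

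\begin{theorem}\label{th:small}
For all $p\in[1,2]$ and $t\ge0$,
\[
\Wi_p\big(X_t^S(\varepsilon),\No(0,t\bar\sigma^2(\varepsilon))\big)
\le\min\big(\sqrt{2t}\,\bar\sigma(\varepsilon),\,\sqrt3\,m_p(\varepsilon)\big).
\]
For $p=1$, the factor $\sqrt3$ can be replaced by $1$.
\end{theorem}

\begin{remark}\label{rem:half}
The constant $1/2$ stated for $p=1$ in \cite{MR} comes from the inequality
\[
\Wi_1\Big(n^{-1/2}\sum_{i\le n}\xi_i,\,Z\Big)\le\frac{\E|\xi_1|^3}{2\sqrt n},
\]
quoted in \cite[Section 2.3]{MR} for all $n\ge1$ and all standardised i.i.d.\
variables $\xi_i$. This inequality is false: for $n=1$ and a symmetric sign, the
left side is $0.535\ldots$, see \cite[Section 1]{Go10}. The value $1/2$ is the
asymptotic constant of Esseen and Zolotarev for a fixed law of $\xi_1$, whereas in
the application this law changes with $n$. With the valid constant $1$ of
\cite{Go10}, the argument of \cite{MR} gives the same bound $m_1(\varepsilon)$ as
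Theorem \ref{th:small}. We neither prove nor disprove the bound $\varepsilon/2$.
Even for the Poisson process, the best proved constant that we know of is $0.968$
\cite{DMR}.
\end{remark}

We turn to the proof. We may assume that $a:=\sqrt t\,\bar\sigma(\varepsilon)>0$.
Let $X=X_t^S(\varepsilon)/a$, let $aY$ have the law
$\I_{|x|\le\varepsilon}\,x^2\nu(dx)/\bar\sigma^2(\varepsilon)$, and let $U$ be
uniform on $[0,1]$, with $X,Y,U,Z$ independent. Then $Y$ is bounded and non-zero,
and
\[
\E X=0,\quad \E X^2=1,\quad a\|Y\|_p=m_p(\varepsilon),\quad
\E e^{iuX}=\exp\Big(\E\Big[\frac{e^{iuY}-1-iuY}{Y^2}\Big]\Big).
\]
Split the jump $Y$ into two pieces with the same law, and add the first to $X$:
\[
V=UY,\qquad R=(1-U)Y,\qquad X^*=X+V .
\]

\begin{lemma}\label{lem:ibp}
For every $f\in C^1(\R)$ with bounded derivative,
\begin{align}
\E[Xf(X)]&=\E f'(X^*),\label{eq:zb}\\
\E[Xf(X^*)]&=\E[(1+RX)f'(X^*)].\label{eq:key}
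\end{align}
\end{lemma}

\begin{proof}
Differentiating the characteristic function of $X$ gives
\[
\E[Xe^{iuX}]=\E[e^{iuX}]\;\E\Big[\frac{e^{iuY}-1}{Y}\Big]=iu\,\E e^{iuX^*},
\]
which is \eqref{eq:zb} for $f(x)=e^{iux}$. For general $f$, Fubini's theorem and
$\E X=0$ show that $\E[Xf(X)]=\int f'(x)\rho(x)\,dx$, where
$\rho(x)=\E[X\I_{X>x}]$ is a probability density. The exponential case says that
$\rho$ has the characteristic function of $X^*$, and \eqref{eq:zb} follows.

For fixed $x$ and $y$, an integration by parts yields
\[
\int_0^1\big(f(x+uy)-f(x)\big)\,du=\int_0^1(1-u)y\,f'(x+uy)\,du .
\]
Multiplying by $x$ and integrating against the law of $(X,Y)$, we get
\[
\E[Xf(X^*)]-\E[Xf(X)]=\E[RXf'(X^*)].
\]
Adding \eqref{eq:zb} proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
By homogeneity it suffices to bound $\Wi_p(X,Z)$ by $\sqrt2$ and by
$\sqrt3\,\|Y\|_p$, and $\Wi_1(X,Z)$ by $\|Y\|_1$. The first bound holds because
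$\|X-Z\|_p\le\|X-Z\|_2=\sqrt2$.

For the second, apply Lemma \ref{lem:speed} to $A=X^*$. Write $c=\cos\theta$ and
$s=\sin\theta$, so that $A_\theta=cX^*+sZ$ and $\dot A_\theta=-sV-sX+cZ$.
Let $g\in C^1(\R)$ have compact support. Formula \eqref{eq:key}, applied
conditionally on $Z$, and then Gaussian integration by parts in $Z$ give
\[
s\,\E[Xg(A_\theta)]=sc\,\E[(1+RX)g'(A_\theta)]=c\,\E[(1+RX)Z\,g(A_\theta)].
\]
Therefore $\E[\dot A_\theta\,g(A_\theta)]=-\E[(sV+cRXZ)\,g(A_\theta)]$ for all
such $g$, that is,
\[
\E[\dot A_\theta\mid A_\theta]=-\E[\,sV+cRXZ\mid A_\theta].
\]
Conditional expectation contracts $L^p$, and $R,X,Z$ are independent. Since
$\sin$ and $\cos$ both have integral $1$ over $[0,\pi/2]$, we obtain
\[
\Wi_p(X^*,Z)\le\|V\|_p+\|R\|_p\|X\|_p\|Z\|_p .
\]
Adding $\Wi_p(X,X^*)\le\|V\|_p$ leads to
\begin{equation}\label{eq:allp}
\Wi_p(X,Z)\le\big(2+\|X\|_p\|Z\|_p\big)\|U\|_p\|Y\|_p .
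\end{equation}
For $p\le2$ we have $\|X\|_p\le1$, $\|Z\|_p\le1$ and $\|U\|_p\le1/\sqrt3$, so the
right side is at most $\sqrt3\,\|Y\|_p$.

The third bound is the usual zero bias argument \cite{Go07}. If $h$ is
$1$-Lipschitz and $f$ is the solution of \eqref{eq:stein}, then \eqref{eq:zb} gives
\[
\E h(X)-\E h(Z)=\E[f'(X)-f'(X^*)]\le2\,\E|V|=\|Y\|_1 .\qedhere
\]
\end{proof}

Note that \eqref{eq:allp} has been proved for every $p\ge1$.

\subsection{Distances between the big jumps}

The remaining steps are elementary couplings and follow the plan of \cite{MR}.

\begin{lemma}\label{lem:big}
For $p\in[1,2]$ and $t\ge0$, with the convention $0\cdot\infty=0$,
\begin{align*}
\Wi_p\big(X_t^{1,B}(\varepsilon),X_t^{2,B}(\varepsilon)\big)
&\le\big((t\lambda_1(\varepsilon))^{1/p}+t\lambda_1(\varepsilon)\big)\Wi_p(J^1,J^2)
+\big(L_t^{1/p}+L_t\big)\|J^2\|_p,\\
\big\|\Li(X_t^{1,B}(\varepsilon))-\Li(X_t^{2,B}(\varepsilon))\big\|_{TV}
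&\le L_t+t\big(\lambda_1(\varepsilon)\wedge\lambda_2(\varepsilon)\big)
\|\Li(J^1)-\Li(J^2)\|_{TV}.
\end{align*}
\end{lemma}

\begin{proof}
Let $N$ be Poisson with mean $\ell$. By H\"older's inequality,
$\E N^p\le\ell^{2-p}(\ell+\ell^2)^{p-1}\le\ell+\ell^p$. Hence, for i.i.d.\
variables $\xi_i$ independent of $N$, Minkowski's inequality given $N$ yields
\[
\Big\|\sum_{i\le N}\xi_i\Big\|_p\le\|N\|_p\|\xi_1\|_p\le(\ell^{1/p}+\ell)\|\xi_1\|_p .
\]
First replace each jump of $X_t^{1,B}(\varepsilon)$ by an optimally coupled copy of
$J^2$. Then change the mean number of jumps from $t\lambda_1(\varepsilon)$ to
$t\lambda_2(\varepsilon)$, by writing the count with the larger mean as the other
count plus an independent Poisson variable with mean $L_t$. Applying the last
display to each step gives the first bound.

For the second, give both sums a common Poisson number of jumps, with mean
$t(\lambda_1(\varepsilon)\wedge\lambda_2(\varepsilon))$, and couple these jumps
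optimally in total variation. One sum has further jumps, $L_t$ on average.
The sums differ only if a coupled pair differs or a further jump occurs, and the
expected number of such events is the stated bound.
\end{proof}

\subsection{Main Wasserstein result}

\begin{theorem}\label{th:W}
Let $X^j$, $j=1,2$, be L\'evy processes with characteristics
$(b_j,\sigma_j^2,\nu_j)$. For all $p\in[1,2]$ and $t\ge0$,
\begin{align*}
\Wi_p(X_t^1,X_t^2)&\le\Big(t^2\big(b_1(\varepsilon)-b_2(\varepsilon)\big)^2
+t(\tau_1-\tau_2)^2\Big)^{1/2}\\
&\quad+\sqrt3\sum_{j=1}^2\min\big(\sqrt t\,\bar\sigma_j(\varepsilon),\varepsilon\big)
+\Wi_p\big(X_t^{1,B}(\varepsilon),X_t^{2,B}(\varepsilon)\big),
\end{align*}
and the last term is bounded by Lemma \ref{lem:big}.
\end{theorem}

\begin{proof}
In the decomposition of $X_t^j$, replace the small jump part by an independent
centred Gaussian variable with the same variance. By Theorem \ref{th:small} this
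costs at most $\sqrt3\min(\sqrt t\,\bar\sigma_j(\varepsilon),\varepsilon)$.
The result has the law of
$tb_j(\varepsilon)+\sqrt t\,\tau_jZ+X_t^{j,B}(\varepsilon)$.
Use the same $Z$ for $j=1,2$, couple the big jump parts optimally, and bound the
$L^p$ norm of the Gaussian difference by its $L^2$ norm.
\end{proof}

\begin{remark}\label{rem:typo}
In \cite[Section 3.3]{MR} the bound is printed with
$\sigma_j+\bar\sigma_j(\varepsilon)$ in place of $\tau_j$, although the proof there
produces $\tau_j$. The printed version cannot hold. Take $b_1=b_2=0$,
$\sigma_1=1$, $\nu_1=2\varepsilon^{-2}(\delta_{\varepsilon/2}+\delta_{-\varepsilon/2})$,
$\sigma_2=2$, $\nu_2=0$ and $t=1$. Then $\bar\sigma_1(\varepsilon)=1$ and the printed
bound is $O(\varepsilon)$, while the distance tends to
$\Wi_p(\No(0,2),\No(0,4))>0$ as $\varepsilon\to0$.
\end{remark}

\section{Total variation bounds via Gaussian convolution}\label{sec:TV}

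Two normal laws with variance $v>0$ whose means differ by $d\ge0$ are at total
variation distance $2\Phi(d/(2\sqrt v))-1\le d/\sqrt{2\pi v}$. Averaging over an
optimal coupling of two variables $A$ and $B$ gives
\begin{equation}\label{eq:conv}
\big\|\Li(A+\sqrt v\,Z)-\Li(B+\sqrt v\,Z)\big\|_{TV}\le\frac{\Wi_1(A,B)}{\sqrt{2\pi v}} .
\end{equation}

\begin{theorem}\label{th:TV}
In the setting of Theorem \ref{th:W}, let $\sigma_1,\sigma_2>0$ and $t>0$. Then
\begin{align*}
\|\Li(X_t^1)-\Li(X_t^2)\|_{TV}
&\le\frac{\sqrt{t/(2\pi)}\,|b_1(\varepsilon)-b_2(\varepsilon)|+|\tau_1-\tau_2|}
{\tau_1\vee\tau_2}
+\sum_{j=1}^2\frac{\min\big(\sqrt{2t}\,\bar\sigma_j(\varepsilon),\varepsilon\big)}
{\sqrt{2\pi t\sigma_j^2}}\\
&\quad+L_t+t\big(\lambda_1(\varepsilon)\wedge\lambda_2(\varepsilon)\big)
\|\Li(J^1)-\Li(J^2)\|_{TV}.
\end{align*}
\end{theorem}

\begin{proof}
Make the same replacement as in the proof of Theorem \ref{th:W}. By
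\eqref{eq:conv} with $v=t\sigma_j^2$ and Theorem \ref{th:small} with $p=1$, its cost
is at most the $j$th term of the sum. Lemma \ref{lem:big} bounds the distance
between the big jump parts by the second line.

It remains to compare the laws $\No(tb_j(\varepsilon),t\tau_j^2)$. Suppose that
$\tau_1\le\tau_2$. By \eqref{eq:conv}, moving the mean of the second law to that of
the first costs at most
$\sqrt{t/(2\pi)}\,|b_1(\varepsilon)-b_2(\varepsilon)|/\tau_2$. Once the means agree,
the second density is everywhere at least $\tau_1/\tau_2$ times the first, so the
remaining distance is at most $1-\tau_1/\tau_2$.
\end{proof}

\begin{remark}
The main total variation bound in \cite[Section 4.4]{MR} has
$\sqrt2\,|\tau_1-\tau_2|$ in the first term, and the $j$th term of its sum is
\[
\sqrt{\frac{2}{\pi t\sigma_j^2}}\,
\min\Big(2\sqrt t\,\bar\sigma_j(\varepsilon),\frac\varepsilon2\Big)
=\frac{\min\big(4\sqrt t\,\bar\sigma_j(\varepsilon),\varepsilon\big)}
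{\sqrt{2\pi t\sigma_j^2}} .
\]
The other terms are the same. Theorem \ref{th:TV} therefore implies that bound with
its printed constants.
\end{remark}

\end{document}
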